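\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\BigO}{\mathcal O}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Rank}{\operatorname{rank}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

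\title{Riesz property for complex potentials: the optimal range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine for which $r$ the spectral projections of the harmonic oscillator, the Landau Hamiltonian and the Laplace--Beltrami operator on a sphere keep the Riesz property under complex $L^r$-potentials. The property holds at the critical exponent $r=d/2$ with no restriction on the norm; for $d=2$ we require a relative form bound smaller than one. It fails for every $r<d/2$, however the spectrum is grouped. For the first two operators it also fails for a potential with $\|V\|_{L^\infty}=1$. This answers three questions of Mityagin and Siegl.
\end{abstract}

\maketitle

\section{Introduction}

Consider a self-adjoint operator $A$ in a separable Hilbert space $\cH$ whose spectrum is a sequence of eigenvalues
\begin{equation}\label{A.sp}
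0\le \mu_1<\mu_2<\dots,\qquad \mu_k\to\infty,
\end{equation}
of finite or infinite multiplicities. Write $P_k^0$ for the orthogonal projection onto the $k$-th eigenspace and put
\[
r_k:=\tfrac12\min_{j\ne k}|\mu_k-\mu_j|,\qquad \Pi_k:=\{z: |z-\mu_k|<r_k\},\qquad \Pi:=\bigcup_{k\in\N}\Pi_k .
\]
Let $T=A+V$ be a form sum. Following \cite{MS26}, we say that $T$ has the \emph{Riesz property} if two conditions hold. First, for some $N\in\N$ and $Y>0$,
\begin{equation}\label{loc}
\sigma(T)\subset \Pi_0\cup\bigcup_{k>N}\Pi_k,\qquad
\Pi_0:=\{z: -Y<\Re z<\mu_N+r_N,\ |\Im z|<Y\}.
\end{equation}
Second, the Riesz projections $S_0$ and $P_k$ of $T$ for $\Pi_0$ and $\Pi_k$ satisfy
\begin{equation}\label{riesz}
S_0=W^{-1}\Big(\sum_{k=1}^N P_k^0\Big)W,\qquad P_k=W^{-1}P_k^0W,\quad k>N,
\end{equation}
with a boundedly invertible $W\in\cB(\cH)$. Completeness of the system and preservation of the ranks are consequences of \eqref{riesz}.

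We are concerned with the following operators in dimension $d\ge2$:
\begin{enumerate}[\upshape (i)]
\item the harmonic oscillator $A_{\rm HO}=-\Delta+|x|^2$ in $L^2(\R^d)$, with $\mu_k=2k-2+d$;
\item the Landau Hamiltonian $A_{\rm Lan}=(-\ii\nabla+\mathbf A)^2$ in $L^2(\R^d)$, where $d$ is even and $\mathbf A(x)=\frac12(-x_2,x_1,\dots,-x_d,x_{d-1})$, with $\mu_k=2k-2+d/2$;
\item the operator $A_{\Sp^d}=-\Delta_{\Sp^d}$ in $L^2(\Sp^d)$, with $\mu_k=(k-1)(k-2+d)$.
\end{enumerate}
Mityagin and Siegl \cite[Thms.~3.1--3.3]{MS26} proved the Riesz property in all three cases for complex $V\in L^r$ with $d/2<r<\infty$, and on the sphere also for $r=\infty$. In cases (i) and (ii) it holds for $\|V\|_{L^\infty}<1$ by a theorem of Motovilov and Shkalikov \cite{MoS17}. For $r=d/2>1$, Cuenin \cite{Cue17} localized the spectrum of $A_{\rm Lan}+V$. Three cases are listed as open in \cite{MS26}: $r=d/2$ with a large norm, $r<d/2$, and $r=\infty$ with $\|V\|_{L^\infty}\ge1$. We answer these questions as follows.

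\smallskip
\noindent\emph{The critical exponent} (Theorem~\ref{thm:crit}). The Riesz property holds whenever
\begin{equation}\label{V1}
\int_{\{|V|>b\}}|V|^{d/2}<\infty\qquad\text{for some } b\in(0,1).
\end{equation}
For $d=2$ integrability alone does not define a form sum, and we assume in addition that, for some $\theta<1$ and $M>0$,
\begin{equation}\label{V2}
\int |V||f|^2\le\theta\,\big(\|\nabla f\|^2+M\|f\|^2\big),\qquad f\in H^1 .
\end{equation}
Condition \eqref{V1} covers every sum $V_0+V_\infty$ with $V_0\in L^r$, $d/2\le r<\infty$, and $\|V_\infty\|_{L^\infty}<1$. It also covers bounded potentials that decay arbitrarily slowly. Condition \eqref{V2} is automatic for such sums if $r>1$.

\smallskip
\noindent\emph{Exponents $r<d/2$} (Theorem~\ref{thm:sub}). The potential $(1+\ii)|x|^{-2}\log_+(1/|x|)$ belongs to $L^r$ for all $r<d/2$. For it, and for its analogue on the sphere, no sequence of Riesz projections of bounded parts of $\sigma(T)$ converges strongly to the identity. So there is not even a basis with parentheses.

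\smallskip
\noindent\emph{Bounded potentials} (Theorem~\ref{thm:bdd}). In cases (i) and (ii) the Riesz property fails for some $V$ with $\|V\|_{L^\infty}=1$. For the oscillator the spectrum stays in the discs $\Pi_k$ and all ranks are preserved, but $\|P_k\|\to\infty$.

\smallskip
Thus for $d\ge3$ the Riesz property holds for all $V\in L^r$ exactly when $d/2\le r<\infty$ in cases (i), (ii), and exactly when $d/2\le r\le\infty$ in case (iii). The same is true for $d=2$, with the proviso \eqref{V2} at $r=1$. We do not treat planar $L^1$-potentials that violate \eqref{V2}.

For the one-dimensional oscillator, the eigensystem contains a Riesz basis if $V\in L^r(\R)$, $1\le r<\infty$, or if $\|V\|_{L^\infty}<1$; see \cite{AM12,MSV17} and the references there. Whether every bounded potential has this effect is recorded as unknown in \cite{MSV17}. Our bounded example shows that the answer is negative (Remark~\ref{rem:1d}). An abstract counterexample of norm one, made of $2\times2$ blocks, was given by Adduci and Mityagin \cite{AM12}. Ours realizes the same coalescence of eigenvectors with a multiplication operator.

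The positive result comes from an abstract test, Theorem~\ref{thm:test}, whose only hypothesis is that a Birman--Schwinger operator eventually has norm less than one outside $\Pi$. The test is a discrete counterpart of Kato's theory of smooth perturbations \cite{Kat66b}. For $d\ge3$ we verify its hypothesis by known uniform resolvent estimates, an approach used for eigenvalue bounds by Frank \cite{Fra11} and Cuenin \cite{Cue17}. For $d=2$ we prove a substitute for these estimates. The example for $r<d/2$ uses the pseudomodes of Davies \cite{Dav99}. It is known that pseudomodes can rule out a basis of eigenvectors, see \cite{KSTV15}; we add a continuity argument that rules out parentheses too.

\section{Riesz system test}

\subsection{The perturbed operator and its spectrum}

Let $A$ satisfy \eqref{A.sp}, let $a$ be its form and let $\cD:=\Dom(A^{1/2})$ carry the graph norm. We view $R_0(z):=(z-A)^{-1}$ also as a map $\cD^*\to\cD$. The perturbation is a form
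\begin{equation}\label{v.fact}
v(f,g)=\langle UGf,Gg\rangle_{\cK},\qquad G\in\cB(\cD,\cK),\quad U\in\cB(\cK),\quad\|U\|\le1,
\end{equation}
where $\cK$ is a Hilbert space. We set $Q(z):=GR_0(z)G^*\in\cB(\cK)$ and assume that
\begin{equation}\label{H}
\limsup_{|z|\to\infty,\ z\notin\Pi}\|Q(z)\|<1 .
\end{equation}
Fix $q<1$ and $\varrho>0$ such that $\|Q(z)\|\le q$ for $z\notin\Pi$, $|z|\ge\varrho$.

For large $M$ we have $\|G(A+M)^{-1/2}\|^2=\|Q(-M)\|\le q$, hence $|v[f]|\le q(a[f]+M\|f\|^2)$. For $t\in[0,1]$ the form $a+tv$ is therefore closed and sectorial on $\cD$, and it defines an m-sectorial operator $T_t$, see \cite[Chap.~VI]{Kat66a}. We put $T:=T_1$.

If $z\notin\Pi$ and $|z|\ge\varrho$, then $z-A-tG^*UG:\cD\to\cD^*$ is inverted by a Neumann series, and
\begin{equation}\label{res}
(z-T_t)^{-1}=R_0(z)+R_0(z)G^*X_t(z)GR_0(z),\qquad X_t(z):=\sum_{n=0}^\infty t^{n+1}U(Q(z)U)^n .
\end{equation}
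Termwise differentiation gives
\begin{equation}\label{X.lip}
\|X_t(z)-X_s(z)\|\le(1-q)^{-2}|t-s|,\qquad s,t\in[0,1].
\end{equation}
Choose $N$ with $\mu_N+r_N>\varrho$ and then $Y>\max\{\varrho,r_1,\dots,r_N\}$. The box $\Pi_0$ contains $\{|z|<\varrho\}$ and $\Pi_1,\dots,\Pi_N$, and it is disjoint from the other discs. Hence \eqref{loc} holds for every $T_t$, and \eqref{res} is valid on all the contours $\partial\Pi_k$ with $k\in\cI:=\{0\}\cup\{k\in\N:k>N\}$. The projections
\[
P_k(t):=\frac1{2\pi\ii}\int_{\partial\Pi_k}(z-T_t)^{-1}\,\dd z,\qquad k\in\cI,
\]
satisfy $P_j(t)P_k(t)=0$ for $j\neq k$. In this notation $S_0=P_0(1)$ and $P_k=P_k(1)$.

\subsection{The test}

\begin{theorem}\label{thm:test}
Let $A$ satisfy \eqref{A.sp} and let $v$ satisfy \eqref{v.fact} and \eqref{H}. Then $T$ has the Riesz property.
\end{theorem}

\begin{remark}
With $\omega_j=\|GP_j^0\|$ one has $\|Q(z)\|\le\sum_j\omega_j^2/|z-\mu_j|$. The test in \cite[Thm.~2.4]{MS26} needs this majorant to tend to zero, while \eqref{H} allows cancellation between different $j$. This matters at $r=d/2$, where the projection bounds give only $\omega_j^2=o(r_j)$ and the majorant may diverge. On the other hand, \cite{MS26} does not assume a factorization \eqref{v.fact}.
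\end{remark}

\subsection{Proof of Theorem~\ref{thm:test}}

We first derive a smoothing estimate from \eqref{H}. Then we transport the system of projections from $t=0$ to $t=1$, which also yields completeness. The intervals $I_j:=(\mu_j-r_j,\mu_j+r_j)$ used below are pairwise disjoint.

\begin{lemma}\label{lem:smooth}
There is $C>0$ such that
\[
\sum_{n\in\cI}\int_{\partial\Pi_n}\|GR_0(z)f\|^2\,|\dd z|\le C\|f\|^2,\qquad f\in\cH .
\]
\end{lemma}

\begin{proof}
The term $n=0$ is bounded because $\partial\Pi_0$ is a compact subset of the resolvent set of $A$. For $j>N$,
\[
\|GP_j^0\|^2=\|GP_j^0G^*\|=\Big\|\frac1{2\pi\ii}\int_{\partial\Pi_j}Q(z)\,\dd z\Big\|\le qr_j .
\]
So the vectors $x_j:=GP_j^0f$ satisfy $\sum_{j\in\N}\|x_j\|^2/r_j\le C\|f\|^2$. By density we may assume that only finitely many of them are non-zero. If $z\in\partial\Pi_n$ and $j\ne n$, then $|z-\mu_j|\ge|\mu_n-\mu_j|/2$. Therefore
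\[
\|GR_0(z)f\|=\Big\|\sum_j\frac{x_j}{z-\mu_j}\Big\|\le
\frac{\|x_n\|}{r_n}+\Big\|\sum_{j\ne n}\frac{x_j}{\mu_n-\mu_j}\Big\|+\sum_{j\ne n}\frac{2r_n\|x_j\|}{|\mu_n-\mu_j|^2}
=:\frac{\|x_n\|}{r_n}+\alpha_n+\beta_n .
\]
It remains to bound $\sum r_n\alpha_n^2$ and $\sum r_n\beta_n^2$ by a multiple of $\sum\|x_j\|^2/r_j$.

The weighted Hilbert inequality of Montgomery and Vaughan \cite{MV74} states that
\[
\Big|\sum_{j\ne n}\frac{y_j\overline{y_n}}{\mu_n-\mu_j}\Big|\le\frac{3\pi}2\sum_j\frac{|y_j|^2}{2r_j}
\]
for finitely supported complex sequences $\{y_j\}$. Thus the antisymmetric matrix with off-diagonal entries $\sqrt{r_nr_j}/(\mu_n-\mu_j)$ has norm at most $3\pi/4$ in $\ell^2$, and hence in $\ell^2(\N;\cK)$. This gives the bound for $\alpha_n$.

For $\beta_n$, let $\phi:=\sum_j r_j^{-1}\|x_j\|\mathbf 1_{I_j}$, so that $\|\phi\|_{L^2}^2=2\sum\|x_j\|^2/r_j$. If $s\in I_n$, $s'\in I_j$ and $j\ne n$, then $r_n^2+(s-s')^2\le5|\mu_n-\mu_j|^2$. Consequently
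\[
\beta_n\le5\int_\R\frac{r_n\,\phi(s')}{r_n^2+(s-s')^2}\,\dd s'\le5\pi\phi^*(s),\qquad s\in I_n,
\]
where $\phi^*$ is the Hardy--Littlewood maximal function. We square, integrate over $I_n$, sum in $n$ and use $\|\phi^*\|_{L^2}\le C\|\phi\|_{L^2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
By \eqref{res},
\[
\langle(P_k(t)-P_k(s))f,g\rangle=\frac1{2\pi\ii}\int_{\partial\Pi_k}\big\langle(X_t(z)-X_s(z))GR_0(z)f,GR_0(\bar z)g\big\rangle\,\dd z .
\]
The contours are invariant under conjugation. So \eqref{X.lip}, Lemma~\ref{lem:smooth} and the Cauchy--Schwarz inequality give a constant $L$ with
\[
\sum_{k\in\cI}|\langle(P_k(t)-P_k(s))f,g\rangle|\le L|t-s|\,\|f\|\|g\|,\qquad s,t\in[0,1].
\]
For every finite $F\subset\cI$ and all signs $\epsilon_k=\pm1$, it follows that
\[
\Big\|\sum_{k\in F}\epsilon_k(P_k(t)-P_k(s))\Big\|\le L|t-s|,\qquad \Big\|\sum_{k\in F}\epsilon_kP_k(s)\Big\|\le1+L .
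\]
Multiplying these two sums and averaging over the signs, we find that
\[
D_F:=\sum_{k\in F}P_k(s)(P_k(t)-P_k(s))\quad\text{satisfies}\quad\|D_F\|\le L(1+L)|t-s| .
\]

Suppose that $\sum_kP_k(s)=I$ strongly and that $L(1+L)|t-s|<1$. Let $D$ be a weak operator limit point of $D_F$ as $F$ increases to $\cI$. Then $I+D$ is boundedly invertible, and
\[
P_j(s)D=P_j(s)P_j(t)-P_j(s),\qquad DP_j(t)=P_j(s)P_j(t)-P_j(t),\qquad j\in\cI .
\]
Hence $P_j(t)=(I+D)^{-1}P_j(s)(I+D)$ for all $j$. In particular $\sum_kP_k(t)=I$ strongly, so the step can be repeated. Starting at $s=0$, we reach $t=1$ in finitely many steps and obtain \eqref{riesz}.
\end{proof}

\section{Perturbations by critical potentials}

In this section $A$ is any of $A_{\rm HO}$, $A_{\rm Lan}$, $A_{\Sp^d}$, and $d\ge2$.

\begin{theorem}\label{thm:crit}
Let $V$ be a complex potential satisfying \eqref{V1} and, if $d=2$, also \eqref{V2}. Then the form of $V$ satisfies \eqref{v.fact} and \eqref{H}. Hence $T=A+V$ has the Riesz property. In particular, this holds for every $V\in L^{d/2}$ if $d\ge3$.
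\end{theorem}

\subsection{Bounds on spectral projections}

Let $p:=2d/(d-2)$, with $p=\infty$ for $d=2$, and let $p'$ be the dual exponent. We have $r_k=1$ for $A_{\rm HO}$ and $A_{\rm Lan}$, while $1\le r_k\asymp k$ on the sphere. So $\delta(z):=\dist(z,\sigma(A))$ satisfies
\begin{equation}\label{delta}
\delta(z)\ge1,\qquad\text{and on the sphere also }\ \delta(z)\ge c|z|^{1/2},\qquad z\notin\Pi,
\end{equation}
with some $c>0$. The bounds of \cite{KT05,KR07,Sog88}, collected in \cite[Sec.~3]{MS26}, include
\begin{gather}
\|P_k^0\|_{L^{p'}\to L^p}=\|P_k^0\|^2_{L^2\to L^p}\le Cr_k,\label{F1}\\
\lim_{k\to\infty}\|P_k^0\|_{L^2\to L^{\tilde p}}=0\quad\text{for }2<\tilde p<p\text{ and }A\in\{A_{\rm HO},A_{\rm Lan}\}.\label{F2}
\end{gather}
If $z\notin\Pi$ and $s\in I_j$, then $\delta(z)^2+(\Re z-s)^2\le5|z-\mu_j|^2$. Integration in $s$ gives
\begin{equation}\label{sum}
\sum_j\frac{r_j}{|z-\mu_j|^2}\le\frac52\int_\R\frac{\dd s}{\delta(z)^2+s^2}\le\frac8{\delta(z)},\qquad z\notin\Pi .
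\end{equation}

\begin{lemma}\label{lem:half}
If $g\in L^d$, then $\|gR_0(z)\|\to0$ as $|z|\to\infty$, $z\notin\Pi$.
\end{lemma}

\begin{proof}
The Cauchy--Schwarz and H\"older inequalities and \eqref{F1} give
\[
\|gR_0(z)\|^2\le\sum_j\frac{\|gP_j^0\|^2}{|z-\mu_j|^2},\qquad\|gP_j^0\|^2\le Cr_j\|g\|_{L^d}^2 .
\]
On the sphere the claim now follows from \eqref{delta} and \eqref{sum}. In the other two cases $\|gP_j^0\|\to0$, by \eqref{F2} and the density of bounded compactly supported functions in $L^d$. So by \eqref{sum} the tail of the series is small uniformly in $z$, and each single term tends to zero.
\end{proof}

\subsection{Resolvent estimates}

Since $R_0(\bar z)=R_0(z)^*$, it suffices to prove the next two lemmas for $\Im z\ge0$. On the sphere we move such a point $z\notin\Pi$ to $z':=z+\ii K|z|^{1/2}$, where $K>0$ is fixed. As $|z'-\mu_j|\ge|z-\mu_j|$, we obtain from \eqref{delta}, \eqref{F1} and \eqref{sum} that
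\begin{equation}\label{shift}
\|R_0(z)-R_0(z')\|_{L^{p'}\to L^p}\le CK|z|^{1/2}\sum_j\frac{r_j}{|z-\mu_j|^2}\le C'K .
\end{equation}
Moreover $|\Im\sqrt w|\ge|\Im w|/(2|w|^{1/2})$, so for large $|z|$
\begin{equation}\label{root}
|\Im\sqrt{z'}|\ge K/3,\qquad|\Im\sqrt{z'+1/4}|\ge K/3 .
\end{equation}

\begin{lemma}\label{lem:d3}
If $d\ge3$, then $\|R_0(z)\|_{L^{p'}\to L^p}\le C$ for all $z\notin\Pi$ with $|z|$ large.
\end{lemma}

\begin{proof}
For the first two operators the estimate is known for all $z$ with $\delta(z)\ge1$. For $A_{\rm HO}$ it is due to Escauriaza and Vega \cite{EV01}, see also \cite[Thm.~1.4]{JLR21}. For $A_{\rm Lan}$ see \cite[Prop.~2.2]{Cue17} or \cite[Thm.~1.3]{JLR20}. On any compact manifold without boundary it holds for $|\Im\sqrt z|\ge1/2$ by \cite[Thm.~1.1]{DKS14}. On the sphere we apply this at $z'$ with $K=2$ and use \eqref{shift} and \eqref{root}.
\end{proof}

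For $d=2$ the resolvent does not map $L^1$ to $L^\infty$. We show instead that its kernel is no more singular than that of $(M-\Delta)^{-1}$, where $\Delta$ is the Laplacian of $\R^2$ or $\Sp^2$.

\begin{lemma}\label{lem:d2}
Let $d=2$ and $\eps,M>0$. There is $C>0$ such that, for all $z\notin\Pi$ with $|z|$ large and all $f,g\in L^1\cap L^2$,
\begin{equation}\label{d2}
|\langle R_0(z)f,g\rangle|\le(1+\eps)\big\langle(M-\Delta)^{-1}|f|,|g|\big\rangle+C\|f\|_{L^1}\|g\|_{L^1}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{The sphere.} By Dougall's expansion and the Mehler--Dirichlet formula \cite[\S\S14.12, 14.18]{DLMF}, the kernel of $(A+\frac14-\kappa^2)^{-1}$ at two points at distance $\pi-\varphi$ equals
\[
\frac{\sqrt2}{4\pi\cos\pi\kappa}\int_0^\varphi\frac{\cos\kappa s}{\sqrt{\cos s-\cos\varphi}}\,\dd s,\qquad0<\varphi<\pi .
\]
Here $|\cos\kappa s|\le\cosh(\pi\Im\kappa)$ and $|\cos\pi\kappa|\ge\sinh(\pi|\Im\kappa|)$. Take $\kappa^2=z'+\frac14$ and compare with $\kappa=0$. By \eqref{root}, the modulus of the kernel of $R_0(z')$ is at most $\coth(\pi K/3)$ times the kernel of $(A+\frac14)^{-1}$. Choose $K$ with $\coth(\pi K/3)\le1+\eps$. The operator $(A+\frac14)^{-1}-(A+M)^{-1}$ maps $L^1$ to $L^\infty$ by \eqref{F1}. Together with \eqref{shift} this proves \eqref{d2}.

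\emph{The plane.} Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ near $0$ and supported in $[0,\pi/8]$. Two integrations by parts give
\[
-\ii\int_0^\infty\chi(t)e^{\ii tw}\,\dd t=w^{-1}+\BigO(|w|^{-2}),\qquad\Im w\ge0 .
\]
By \eqref{F1} and \eqref{sum}, the operator $R_0(z)$ thus differs from $-\ii\int_0^\infty\chi(t)e^{\ii t(z-A)}\,\dd t$ by an operator whose $L^1\to L^\infty$ norm is bounded uniformly in $z$. By Mehler's formula and its magnetic version, see \cite{Tha93,JLR20,JLR21}, the kernel of $e^{-\ii tA}$ is
\[
\frac{c(t)}{4\pi\ii t}\exp\big(\ii(\alpha\cot t-\beta\tan t+\gamma)\big),\qquad\alpha=\frac{|x-y|^2}4 .
\]
For $A_{\rm HO}$ we have $c(t)=2t/\sin2t$, $\beta=|x+y|^2/4$ and $\gamma=0$. For $A_{\rm Lan}$ we have $c(t)=t/\sin t$ and $\beta=0$, and $\gamma=\gamma(x,y)$ is real. We estimate, uniformly in $\eta>0$,
\[
\int_\eta^{\pi/8}\psi(t)e^{\ii\Phi(t)}\,\dd t,\qquad\psi(t):=\frac{\chi(t)c(t)e^{-t\Im z}}{4\pi t},\quad\Phi(t):=t\Re z+\alpha\cot t-\beta\tan t .
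\]

Since $c(t)=1+\BigO(t^2)$, the range $t\ge\alpha$ contributes at most $\frac1{4\pi}\log_+(1/\alpha)+C$. For $t<\alpha$ we note that $\cot'''t\le-2t^{-4}$ and $\tan'''t>0$, so $|\Phi'''(t)|\ge2\alpha t^{-4}$. On $[\tau/2,\tau]$ both the supremum and the total variation of $\psi$ are $\BigO(1/\tau)$, uniformly in $\Im z\ge0$. By van der Corput's lemma \cite[Chap.~VIII]{Ste93}, any subinterval of $[\tau/2,\tau]$ contributes at most
\[
C(\alpha\tau^{-4})^{-1/3}\tau^{-1}=C(\tau/\alpha)^{1/3}.
\]
The sum over $\tau=2^{-n}\min\{\alpha,\pi/8\}$, $n\ge0$, is bounded. Letting $\eta\to0$, we obtain \eqref{d2} with the kernel $\frac1{2\pi}\log_+(1/|x-y|)$ in place of $(1+\eps)(M-\Delta)^{-1}$. This kernel exceeds the kernel $\frac1{2\pi}K_0(\sqrt M|x-y|)$ of $(M-\Delta)^{-1}$ by at most a constant.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:crit}}

Take $\cK=L^2$, $G=|V|^{1/2}$, and $U=V/|V|$ where $V\neq0$, $U=0$ elsewhere. For $f\in\cD$ we have $\|\nabla|f|\|^2\le a[f]$; for $A_{\rm Lan}$ this is the diamagnetic inequality. So $G\in\cB(\cD,L^2)$, by \eqref{V1} and Sobolev's inequality if $d\ge3$, and by \eqref{V2} if $d=2$.

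For $n>1$ write $G=g_0+g_1+g_2$, where the summands are the restrictions of $G$ to the sets $\{|V|\le b\}$, $\{b<|V|\le n\}$ and $\{|V|>n\}$. Then $g_0$ and $g_1$ are bounded. By \eqref{V1}, $g_1,g_2\in L^d$ and $\|g_2\|_{L^d}\to0$ as $n\to\infty$.

Every term $g_iR_0(z)g_j$ other than those with $i=j=0$ and $i=j=2$ has a bounded factor on one side and a factor from $L^d$ on the other. It tends to zero by Lemma~\ref{lem:half}. The two remaining terms act in orthogonal subspaces, and $\|g_0R_0(z)g_0\|\le b$ by \eqref{delta}. Hence, with limits taken as in \eqref{H},
\[
\limsup\|Q(z)\|\le\max\big\{b,\ \limsup\|g_2R_0(z)g_2\|\big\}.
\]

If $d\ge3$, Lemma~\ref{lem:d3} and H\"older's inequality give $\|g_2R_0(z)g_2\|\le C\|g_2\|_{L^d}^2$.

If $d=2$, then \eqref{V2} means that $\|G(M-\Delta)^{-1}G\|\le\theta$. Fix $\eps$ with $(1+\eps)\theta<1$. Applying \eqref{d2} to the functions $g_2f$ and $g_2g$, with $f,g$ in a dense subset of $L^2$, we get
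\[
\|g_2R_0(z)g_2\|\le(1+\eps)\theta+C\|g_2\|_{L^2}^2 .
\]
In both cases $C$ does not depend on $n$, so a large $n$ yields \eqref{H}. Theorem~\ref{thm:test} applies. \qed

\section{Absence of the Riesz property}

\subsection{Potentials in $L^r$ with $r<d/2$}

Let $\rho$ denote $|x|$ in $\R^d$ and the distance from a fixed pole in $\Sp^d$. For any $c>0$ put
\begin{equation}\label{V.sub}
V=(1+\ii)\,m(\rho),\qquad m(\rho):=c\rho^{-2}\log_+(1/\rho).
\end{equation}
Then $V\in L^r$ for all $0<r<d/2$. The form $a+v$ is densely defined, closed and sectorial on $\{f\in\cD:m^{1/2}f\in L^2\}$. Let $T$ be the associated m-sectorial operator.

\begin{theorem}\label{thm:sub}
Let $A$ be $A_{\rm HO}$, $A_{\rm Lan}$ or $A_{\Sp^d}$, $d\ge2$, and let $V$ be given by \eqref{V.sub}. Then no sequence of Riesz projections of $T$, corresponding to bounded isolated parts of $\sigma(T)$, converges strongly to $I$. In particular, $T$ does not have the Riesz property.
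\end{theorem}

\begin{proof}
The operator $T$ commutes with the group $O(d)$ fixing the origin or the pole, or with $U(d/2)$ in the Landau case. So the subspace of functions of $\rho$ reduces $T$, and we work in this subspace from now on. There the form equals
\[
\int\big(|f'|^2+(w+V)|f|^2\big)J\,\dd\rho ,
\]
where $J$ is $\rho^{d-1}$ or $\sin^{d-1}\rho$, and $w$ is $\rho^2$, $\rho^2/4$ or $0$ in the three cases. The form domain is compactly embedded, so the Riesz projections in question have finite rank in this subspace.

For small $s>0$ set
\[
\lambda:=m(s),\qquad z_s:=(2+\ii)\lambda,\qquad h:=\frac1{s\sqrt\lambda}=\big(c\log(1/s)\big)^{-1/2}.
\]
Note that $h\to0$ as $s\to0$. The constants below do not depend on $s$.

\emph{Step 1. There is $c_0>0$ such that}
\begin{equation}\label{lower}
\|(T-z_s)f\|\ge c_0h\lambda\|f\|\qquad\text{if } f\in\Dom(T),\ f(s)=0 .
\end{equation}
Let $\|f\|=1$ and $\eta:=\|(T-z_s)f\|$. We may assume that $\eta\le\lambda$. The real part of $\langle(T-z_s)f,f\rangle$ then gives $\|f'\|^2\le3\lambda$. Since $f(s)=0$, the function $\operatorname{sgn}(s-\rho)f$ lies in the form domain. Testing with it, taking the imaginary part and using that $m$ is non-increasing, we get
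\[
\int|m-\lambda||f|^2J\,\dd\rho\le\eta .
\]
By Poincar\'e's inequality, the integral of $|f|^2J$ over $|\rho-s|\le\eps hs$ is at most $C(\eps hs)^2\|f'\|^2\le3C\eps^2$. Fix $\eps$ so that this is at most $1/2$. Outside that interval $|m-\lambda|\ge\eps h\lambda$ for small $s$, because $\rho^2m(\rho)$ is non-increasing. Thus $\eta\ge\eps h\lambda/2$.

\emph{Step 2. There are unit vectors $u_s\in\Dom(T)$, continuous in $s$ and supported in $3s/4\le\rho\le5s/4$, such that}
\begin{equation}\label{mode}
\|(T-z_s)u_s\|\le Ch^2\lambda .
\end{equation}
On this interval substitute $f=J^{-1/2}y$ and $\rho=s\xi$. The potential $w+J^{-1/2}(J^{1/2})''$ is $\BigO(s^{-2})=\BigO(h^2\lambda)$ there. Up to this term, $T-z_s$ becomes $\lambda(-h^2\partial_\xi^2-\Lambda)$, where
\[
\Lambda:=2-n+\ii(1-n),\qquad n(\xi):=\frac{m(s\xi)}{m(s)}=\xi^{-2}\Big(1-\frac{\log\xi}{\log(1/s)}\Big).
\]
As $s\to0$, the function $n$ tends to $\xi^{-2}$ in $C^\infty([3/4,5/4])$, and $n(1)=1$. So for small $s$ we have $\Re\Lambda\ge1/5$ and $\Im\Lambda/(\xi-1)\asymp1$. Hence $\phi(\xi):=\int_1^\xi\Lambda^{1/2}$ satisfies $\Im\phi\asymp(\xi-1)^2$. A direct computation shows that
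\[
(-h^2\partial_\xi^2-\Lambda)\big(\Lambda^{-1/4}e^{\ii\phi/h}\big)=-h^2(\Lambda^{-1/4})''e^{\ii\phi/h}.
\]
Take $y=\chi\Lambda^{-1/4}e^{\ii\phi/h}$ with a fixed $\chi\in C_c^\infty((3/4,5/4))$ equal to $1$ near $\xi=1$. Then $\|y\|_{L^2(\dd\xi)}\asymp h^{1/4}$, and the terms with derivatives of $\chi$ are exponentially small in $1/h$. Normalization gives \eqref{mode}.

\emph{Step 3. For each $M\ge1$ there is $s_M$ such that $\|Eu_{s_M}\|<1/2$ for every Riesz projection $E$ as in the theorem with $\|E\|,\|I-E\|\le M$.}

Suppose that $\|Eu_s\|=1/2$ for some $s$. Then $\|(I-E)u_s\|\ge1/2$. Choose $(\alpha,\beta)\ne(0,0)$ such that $f:=\alpha Eu_s+\beta(I-E)u_s$ vanishes at $\rho=s$. Applying $E$ and $I-E$ to $f$ shows that $|\alpha|,|\beta|\le2M\|f\|$, so $f\ne0$. Since $E$ commutes with $T$, \eqref{mode} gives
\[
\|(T-z_s)f\|\le4M^2Ch^2\lambda\|f\| .
\]
This contradicts \eqref{lower} for all $s\le s_M$, where $s_M$ depends on $M$ but not on $E$. So the continuous function $s\mapsto\|Eu_s\|$ omits the value $1/2$ on $(0,s_M]$. It tends to $0$ as $s\to0$, because $u_s\to0$ weakly and $E$ has finite rank. This proves the claim of Step~3.

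Finally, if $E_n\to I$ strongly, then $\|E_n\|,\|I-E_n\|\le M$ for some $M$, and $\|E_nu_{s_M}\|\to1$. This contradicts Step~3.
\end{proof}

\subsection{Bounded potentials}

\begin{theorem}\label{thm:bdd}
Let $A$ be $A_{\rm HO}$ or $A_{\rm Lan}$, $d\ge2$. There are a potential $V$ with $\|V\|_{L^\infty}=1$ and indices $k_j\to\infty$ such that $T=A+V$ has eigenvalues in $\Pi_{k_j}$ and in $\Pi_{k_j+1}$ with eigenvectors whose angle tends to zero. Consequently $T$ is not similar to an orthogonal sum of operators $T_k$ with $\sigma(T_k)\subset\overline{\Pi_k}$. Moreover:
\begin{enumerate}[\upshape (i)]
\item For $A_{\rm HO}$, we have $\sigma(T)\subset\Pi$ and $\Rank P_k=\Rank P_k^0$ for all $k$, but for finite sets $F\subset\N$
\[
\Big\|\sum_{k\in F}P_k\Big\|\to\infty\qquad\text{as }\max F\to\infty .
\]
\item For $A_{\rm Lan}$, the spectrum of $T$ is the connected set $\overline\Pi$.
\end{enumerate}
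In both cases $T$ does not have the Riesz property.
\end{theorem}

The potential is built for an auxiliary operator $A_0$ with simple eigenvalues $\nu_k$, where $\nu_{k+1}-\nu_k=2$, and a real orthonormal eigenbasis $\{e_k\}$. For the oscillator, $A_0=-\partial_x^2+x^2$ in $L^2(\R)$, $\nu_k=2k-1$, and the $e_k$ are the Hermite functions. For the Landau Hamiltonian, $A_0$ is its restriction to radial functions, where it acts as $-\Delta+|x|^2/4$. Then $\nu_k=\mu_k$, and $e_k$ is a multiple of $L_{k-1}^{d/2-1}(|x|^2/2)e^{-|x|^2/4}$. In both cases $e_k\ne0$ a.e., and
\begin{equation}\label{ek}
\lim_{k\to\infty}\|\mathbf 1_{\{|x|<R\}}e_k\|=0\ \text{ for each }R,\qquad\liminf_{k\to\infty}\int|e_ke_{k+1}|>0 .
\end{equation}
The first property follows from the classical fact $\|e_k\|_{L^\infty}\to0$ for Hermite functions, and from \eqref{F2} in the Landau case. For the second, let $w=x$ or $w=|x|^2/2$, respectively. By the Cauchy--Schwarz inequality,
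\[
|\langle we_k,e_{k+1}\rangle|^2\le\|we_k\|\|we_{k+1}\|\int|e_ke_{k+1}| .
\]
The three-term recurrences show that $|\langle we_k,e_{k+1}\rangle|$ and $\|we_k\|$ have the same order, namely $k^{1/2}$ for Hermite and $k$ for Laguerre functions.

Put $R_1=0$. Given $R_j$, use \eqref{ek} to choose $k_j>k_{j-1}$ and then $R_j'>R_j$ such that
\[
u_j:=e_{k_j}+\ii e_{k_j+1}
\]
has norm at most $1/j$ outside $\{R_j\le|x|<R_j'\}$. Set $R_{j+1}:=R_j'+j$. With a sequence $\{c_j\}$ dense in the open unit disc, define
\begin{equation}\label{V.bdd}
V:=\begin{cases}(1-1/j)\,\overline{u_j}/u_j,&R_j\le|x|<R_j',\\ c_j,&R_j'\le|x|<R_{j+1}.\end{cases}
\end{equation}
Then $|V|<1$ a.e.\ and $\|V\|_{L^\infty}=1$.

If $\dist(\zeta,\sigma(A_0))\ge1$, $t\in[0,1]$ and $0\ne f\in\Dom(A_0)$, then
\begin{equation}\label{strict}
\|tVf\|<\|f\|\le\|(A_0-\zeta)f\| .
\end{equation}
Since the resolvent is compact, $\zeta\notin\sigma(A_0+tV)$. By continuity in $t$, the operator $H:=A_0+V$ has exactly one eigenvalue $\lambda_k$ in each disc $|\zeta-\nu_k|<1$, this eigenvalue is algebraically simple, and there is no other spectrum. Let $\psi_k$ be a normalized eigenvector for $\lambda_k$.

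\begin{lemma}\label{lem:angle}
The angle $\vartheta_j\in(0,\pi/2]$ between the lines spanned by $\psi_{k_j}$ and $\psi_{k_j+1}$ tends to zero.
\end{lemma}

\begin{proof}
We drop the index $j$, and $o(1)$, $\BigO(1)$ refer to norms as $j\to\infty$. Write $e=e_k$, $e'=e_{k+1}$, $z=\nu_k+1$ and $[f,g]=\int fg$. Since $(A_0-z)u=-\overline u$, the definition \eqref{V.bdd} gives
\begin{equation}\label{u}
(H-z)u=(V-1)e+\ii(V+1)e'=Vu-\overline u=o(1),\qquad[u,u]=0,\qquad\|u\|=\sqrt2 .
\end{equation}

\emph{Step 1. If $f=\BigO(1)$ and $(H-z)f=o(1)$, then $f=\alpha u+o(1)$ with scalars $\alpha=\BigO(1)$.}

Write $f=f_0+f_1$, where $f_0=\alpha u+\beta e$ and $f_1\perp e,e'$. Then
\[
\|f_0\|^2+\|(A_0-z)f_1\|^2=\|(A_0-z)f\|^2\le\|f_0\|^2+\|f_1\|^2+o(1).
\]
As $\|(A_0-z)f_1\|\ge3\|f_1\|$, both $f_1$ and $(H-z)f_1$ are $o(1)$. By \eqref{u} it follows that $\beta(V-1)e=\beta(H-z)e=o(1)$. Also by \eqref{u}, $\|(V+1)e'\|=\|(V-1)e\|+o(1)$. The identity $2ee'=e(V+1)e'-e'(V-1)e$ therefore gives
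\[
\int|ee'|\le\|(V-1)e\|+o(1).
\]
By \eqref{ek}, $\|(V-1)e\|$ stays away from zero, so $\beta=o(1)$.

\emph{Step 2.} Let $\Gamma$ be the boundary of the square with vertices $z\pm2\pm2\ii$. The only eigenvalues of $H$ inside $\Gamma$ are $\lambda_k$ and $\lambda_{k+1}$. For non-real $\zeta\in\Gamma$,
\[
\|(\zeta-H)^{-1}\|\le\big(\dist(\zeta,\sigma(A_0))-1\big)^{-1}\le C|\Im\zeta|^{-2}.
\]
The polynomial $Z(\zeta):=((\zeta-z)^2-4)^2$ has double zeros at the two real points of $\Gamma$. So $Z(\zeta)(\zeta-H)^{-1}$ is bounded on $\Gamma$ uniformly in $j$, and
\[
\Phi:=\frac1{2\pi\ii}\int_\Gamma Z(\zeta)(\zeta-H)^{-1}\,\dd\zeta=\BigO(1).
\]
From $(\zeta-H)^{-1}u=(\zeta-z)^{-1}\big(u+(\zeta-H)^{-1}(H-z)u\big)$ and \eqref{u} we get
\begin{equation}\label{Phi.u}
\Phi u=16u+o(1).
\end{equation}
By the residue theorem $\Phi=\Phi_0+\Phi_1$, where $\Phi_i$ is a multiple of the Riesz projection for $\lambda_{k+i}$. These projections have rank one and, like $H$, are symmetric with respect to $[\cdot,\cdot]$. Hence $\Phi_i=\gamma_i[\,\cdot\,,\psi_{k+i}]\psi_{k+i}$ with
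\[
|\gamma_i|=\|\Phi_i\|\le\|\Phi\|/\sin\vartheta .
\]

Suppose that $\vartheta$ stays away from zero along a subsequence. Along it $\Phi_i=\BigO(1)$. Since $\Phi_i$ commutes with $H$, Step~1 shows that $\Phi_iu=\alpha_iu+o(1)$. So $[\Phi_iu,u]=o(1)$ by \eqref{u}, and
\[
\|\Phi_iu\|^2=|\gamma_i|^2\,|[u,\psi_{k+i}]|^2=|\gamma_i|\,|[\Phi_iu,u]|=o(1),\qquad i=0,1 .
\]
This contradicts \eqref{Phi.u}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bdd}]
For $A_{\rm HO}$ we use the potential $V(x_1)$ from \eqref{V.bdd}. The argument based on \eqref{strict} applies to $T$ as well. It gives $\sigma(T)\subset\Pi$ and the equality of ranks. For $l\ge0$ let $\phi_l$ be an eigenfunction of the oscillator in $\R^{d-1}$ with eigenvalue $d-1+2l$. Then $\psi_k\otimes\phi_l$ is an eigenvector of $T$ with eigenvalue in $\Pi_{k+l}$. With $l=0$, Lemma~\ref{lem:angle} gives the claim about angles. If $n:=\max F\ge k_j$ and $l:=n-k_j$, then $\sum_{k\in F}P_k$ fixes $\psi_{k_j}\otimes\phi_l$ and annihilates $\psi_{k_j+1}\otimes\phi_l$. Its norm is thus at least $1/\sin\vartheta_j$, which proves (i).

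For $A_{\rm Lan}$ the $\psi_k$ are themselves eigenvectors of $T$, and $\sigma(T)\subset\overline\Pi$ because $\|V\|_{L^\infty}=1$. Given $k$ and $\eps>0$, choose a normalized $\phi\in C_c^\infty(\R^d)$ with $\|(A-\mu_k)\phi\|\le\eps$. For all large $j$, a magnetic translation turns $\phi$ into a function $\phi_j$ supported in the shell $R_j'<|x|<R_{j+1}$. These translations are unitary and commute with $A$, so $\|(T-\mu_k-c_j)\phi_j\|\le\eps$. Every point of the closed unit disc is a cluster point of $\{c_j\}$. Hence $\overline{\Pi_k}\subset\sigma(T)$, which proves (ii).

Finally, an eigenvector of $\bigoplus T_k$ with eigenvalue in the open disc $\Pi_k$ lies in the $k$-th summand. So if $T$ were similar to such a sum, the angles $\vartheta_j$ would be bounded below.
\end{proof}

\begin{remark}\label{rem:1d}
In $L^2(\R)$, the operator $H=-\partial_x^2+x^2+V$ has $\|V\|_{L^\infty}=1$ and only simple eigenvalues. By Lemma~\ref{lem:angle}, its eigenvectors do not form a Schauder basis in any order. For $d\ge2$, Theorem~\ref{thm:bdd}(i) excludes a basis obtained by grouping the projections $P_k$ into finite blocks. Unlike Theorem~\ref{thm:sub}, it says nothing about groupings that divide the spectrum inside a disc $\Pi_k$.
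\end{remark}

\end{document}
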